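\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\mean}[1]{\left\langle #1\right\rangle}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{Nonlinear Voter Models on the Square Lattice:\\
The Exact Transition near the Linear Voter Point}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In a nonlinear voter model on the square lattice, a site changes its state at a rate that depends on how many of its four neighbors disagree. Pair approximation and simulations suggest that invasion and coexistence are separated by a line through the linear voter point. We determine this transition at a small distance $\delta$ from that point, with proofs and without a closure assumption. We first show that the local magnetization obeys a reaction-diffusion equation with a cubic term of strength $\Gamma/\ln^3(1/\delta)$, where $\Gamma$ is linear in the rates. Such a limit was previously available in three and more dimensions. For $\Gamma>0$ we then obtain the exact asymptotics of the neighbor correlation, the correlation length and the correlation function of the coexisting species. For $\Gamma<0$ we prove complete invasion by the initial majority on large finite lattices, and local order of all homogeneous stationary states on the infinite lattice. A rescaled interface density jumps from $\pi/2$ to $0$ across the line $\Gamma=0$, which identifies the tangent of the phase boundary.
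\end{abstract}

\section{Introduction}

Whether a rare species recovers or disappears depends on how its reproduction responds to the composition of its surroundings. The same question arises for a minority opinion or a minority language. In the linear voter model (VM), a site adopts the other state at a rate proportional to the local frequency of that state, so rarity is neither rewarded nor punished. A nonlinear response breaks this balance \cite{cd,molofsky}.

Schweitzer and Behera \cite{sb} studied a nonlinear VM with four neighbors and two parameters $\alpha_1,\alpha_2$. From a pair approximation, checked against simulations, they obtained a phase diagram with regions of complete invasion, random coexistence and \emph{correlated coexistence}. The last was identified by a chosen threshold for the neighbor correlation $c_{1|1}$. The error of the approximation is not controlled, and it does not give the size of the domains.

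Rigorous results cover parts of this picture. Liggett \cite{liggett} proved coexistence at the point $\alpha_1=\alpha_2=1/2$. Close to the linear VM, Cox, Durrett and Perkins \cite{cdp} derived reaction-diffusion equations, and Agarwal, Simper and Durrett \cite{asd} proved persistence or rapid invasion on tori. Both works need dimension $d\ge3$, where the linear VM has a stationary state for every density. For $d=2$, Cox, Merle and Perkins \cite{cmp} and Cox and Perkins \cite{cp} worked instead with a limit of vanishing density. Ref.~\cite{cp} is closest to our paper. For a class of weakly nonlinear models it proves convergence to a mixture of the two consensus states and a unique coexistence state, provided that a constant $\Theta_3$ is positive.

In this paper, we derive the macroscopic dynamics in $d=2$ at \emph{all} densities, with errors small enough to resolve the fluctuations. This allows us to compute the correlations in the coexistence regime and to treat the invasion regime as well. To our knowledge, neither has been done rigorously in two dimensions.

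Sect.~\ref{s:formal} defines the model and an effective nonlinearity $\Gamma$. In Sect.~\ref{s:dyn} we derive the macroscopic equation (Theorem~\ref{t:macro}). Sect.~\ref{s:versus} applies it to coexistence (Theorem~\ref{t:coex}) and to invasion (Theorems~\ref{t:inv} and \ref{t:order}). The resulting phase boundary is compared with the pair approximation in Sect.~\ref{s:phase}, and Sect.~\ref{s:disc} discusses what remains open. Two technical lemmas are proved in the Appendix.

\section{Formal Approach to Weakly Nonlinear Voter Models}
\label{s:formal}

\subsection{Defining the system}

Each site $y\in\Z^2$ carries a spin $\sigma(y)=+1$ (species 1) or $-1$ (species 0). Time is continuous. A site with $k$ opposite nearest neighbors flips at the rate $w(y,\sigma)=w_k$, where $w_0=0$ and $w_4=1$. Up to the unit of time, the master equation of \cite{sb} is the case
\begin{equation}\label{alpha}
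(w_1,w_2,w_3)=\frac{(\alpha_1,\ \alpha_2,\ 1-\alpha_2)}{1-\alpha_1}.
\end{equation}
The linear VM has $w_k=k/4$, i.e.\ $(\alpha_1,\alpha_2)=(1/5,2/5)$. We allow general $w_1,w_2,w_3$ and put
\begin{equation}\label{scales}
\delta=\max_k|w_k-k/4|,\quad \lambda=\ln\frac1\delta,\quad
T=\frac{\lambda^3}{\delta},\quad \tau=\frac{T}{\lambda^{10}},\quad H=T\ln^2\!\lambda .
\end{equation}
Here $T$ is the macroscopic time scale, $\tau$ is a time sufficient for local equilibration, and $H$ is the longest interval that we treat in one step. All limits refer to $\delta\to0$. Sect.~\ref{s:dyn} also applies to $L\times L$ tori with $L\ge\sqrt T$.

A state is \emph{homogeneous} if its law is translation invariant. With $e$ a unit vector, its key variables are
\[
x=\Pr[\sigma(0)=1],\qquad \rho=\Pr[\sigma(0)\ne\sigma(e)],\qquad
c_{1|1}=\Pr[\sigma(e)=1\,|\,\sigma(0)=1].
\]
A \emph{random initial state} has independent spins with a fixed frequency $x_0\in(0,1)$.

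We write $\mean{X}$ for expectations, $\|X\|_p=\mean{|X|^p}^{1/p}$ with $2\le p<\infty$, and $\mathcal F_t$ for the history up to time $t$. For lattice functions, $(\varphi,\psi)=\sum_y\varphi(y)\psi(y)$, the norms are $|\varphi|_1$ and $|\varphi|_\infty$, and $\nabla$ is a nearest-neighbor difference. The random walk with generator $\Delta\varphi(y)=\frac14\sum_{|e|=1}[\varphi(y+e)-\varphi(y)]$ has kernel $p_t$ and semigroup $P_t$. Constants $c,C>0$ may depend on fixed parameters such as $p$ and $x_0$, but not on $\delta$. A bound $C\lambda^{-A}$ is meant to hold for every fixed $A$.

\subsection{Ancestral lines and the effective nonlinearity}

We use a graphical construction as in \cite{cdp}. Each site has a Poisson clock of rate 1. At each ring a neighbor is drawn at random, and the ring is \emph{marked} with probability $4\delta$. At an unmarked ring the site copies that neighbor. At a marked ring it flips with probability $k/4+(w_k-k/4)/(4\delta)$. This gives the rates $w_k$.

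Following the drawn neighbors backward in time yields \emph{ancestral lines}, which are coalescing random walks. A spin equals that of its ancestor unless the line meets a mark. If we instead branch at each mark to the site and its four neighbors, we obtain the \emph{influence tree}. Its rings and the spins at its leaves always determine the spin.

Consider the five lines of a site and its neighbors. Let $q_{ij}(t)$ be the probability that after time $t$ they form exactly three clusters, and that the two clusters without the central line have sizes $i\le j$. We use the following known facts about planar walks with fixed starting points.
\begin{itemize}
\item[(W1)] Two walks from neighboring sites avoid each other up to time $t$ with probability $\pi/\ln t+O(\ln^{-2}t)$. For $n$ walks from distinct sites the probability is $O\big((\ln t)^{-n(n-1)/2}\big)$ \cite{cmp,ltz}.
\item[(W2)] For three disjoint nonempty finite sets, the probability that by time $t$ the walks have coalesced within each set, but not between the sets, is asymptotic to a positive constant times $\ln^{-3}t$ \cite{cp}. Hence $Q_{ij}=\lim_{t\to\infty} q_{ij}(t)\ln^3t$ exists and is positive.
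\item[(W3)] In the linear VM, the descendants of one site survive up to time $t$ with probability $O(t^{-1}\ln t)$ \cite{bg}.
\end{itemize}
With sums over $ij\in\{11,12,13,22\}$ and with $\tau'=\tau\lambda^{-10}$, define
\begin{equation}\label{gamma}
d_{ij}=w_i+w_j-w_{i+j},\qquad \Gamma=\frac12\sum Q_{ij}d_{ij},\qquad
\theta=\frac12\sum q_{ij}(\tau')d_{ij}=\frac{\Gamma+o(\delta)}{\lambda^3}.
\end{equation}
Up to normalization, $\Gamma$ is the constant $\Theta_3$ of \cite{cp}. Note that $|\theta|\le C/T$.

\section{Stochastic Dynamics}
\label{s:dyn}

\subsection{Microscopic dynamics}

The expected rate of change of a spin is
\[
-2\sigma(y)w_k=\Delta\sigma(y)+g(y,\sigma),\qquad g(y,\sigma)=-2\sigma(y)\,(w_k-k/4).
\]
We want to express $g$ through the \emph{local magnetization} $M=P_\tau\sigma$. Put $f(M)=M-M^3$. The following lemma takes the place of a closure assumption.

\begin{lemma}\label{l:local}
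Start from any configuration $\sigma$. Then, uniformly in $\sigma$,
\begin{align}
\Pr[\sigma_\tau(y)=-1,\ \sigma_\tau(y+e)=1]&=\frac{\pi}{4\lambda}\big(1-M(y)^2\big)+O\Big(\frac{\ln\lambda}{\lambda^2}\Big),\label{pair}\\
\mean{g(y,\sigma_\tau)}&=\sum_z\kappa(z)\sigma(y+z)-\theta f(M(y))+r(y,\sigma),\label{drift}
\end{align}
where $\sum_z\kappa(z)=0$, $\sum_z|z||\kappa(z)|\le C\delta\sqrt\tau$ and $|r|\le C\ln\lambda/(\lambda T)$. If $\sigma$ is drawn from a homogeneous state, then moreover $|\mean r|\le C(1-x)\ln\lambda/(\lambda T)$.
\end{lemma}

The reason for the cubic term is simple. Two surviving ancestors give only the linear term, which amounts to a small correction to diffusion. Three ancestors give a cubic term with a weight of order $\lambda^{-3}$. Four or five ancestors have weight $O(\lambda^{-6})$ and are negligible.

\subsection{Derivation of the macroscopic dynamics}

Let $t\le H$ and $\tau_s=\min(t-s+\tau,T)$. We call deterministic functions $\varphi_s(y)$, $0\le s\le t$, \emph{admissible} if
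\[
|\varphi_s|_1\le1,\qquad |\varphi_s|_\infty+|\partial_s\varphi_s|_1\le C/\tau_s,\qquad |\nabla\varphi_s|_1\le C/\sqrt{\tau_s}.
\]

\begin{lemma}\label{l:weak}
For any initial state and any admissible $\varphi$,
\begin{equation}\label{weak}
(\varphi_t,\sigma_t)-(\varphi_0,\sigma_0)=\int_0^t\Big[(\partial_s\varphi_s+\Delta\varphi_s,\sigma_s)-\theta\big(\varphi_s,f(M_s)\big)\Big]ds+N+R ,
\end{equation}
where $\|N\|_p\le C\lambda^{-2/5}$ and $\|R\|_p\le C\lambda^{-4/5}$. The noise terms $N,\tilde N$ of two admissible functions $\varphi,\tilde\varphi$ satisfy
\begin{equation}\label{cov}
\langle N\tilde N\rangle=4\int_0^t\sum_y\varphi_s(y)\tilde\varphi_s(y)\mean{w(y,\sigma_s)}ds .
\end{equation}
\end{lemma}

The noise will turn out to be of order $\lambda^{-1/2}$ on macroscopic scales. It is essential below that the remainder $R$ is smaller than this.

By the standard bounds on $p_t$, the function $\varphi_s=e^{-\omega(t-s)}p_{t-s+\tau}(y-\cdot)$ is admissible for $0\le\omega\le C/T$. Eqn.~\eqref{weak} then reads
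\begin{equation}\label{mild}
M_t=e^{-\omega t}P_tM_0+\int_0^te^{-\omega(t-s)}P_{t-s}\big[\omega M_s-\theta f(M_s)\big]ds+N+R .
\end{equation}
Here we replaced $P_{t-s+\tau}f$ by $P_{t-s}f$. The error is at most $C|\theta|\int_0^t\min(1,\tau/s)\,ds\le C\lambda^{-9}$ and is included in $R$.

Let $S_tv_0$ be the solution, with initial value $v_0$, of the lattice equation
\begin{equation}\label{rd}
\partial_tv=\Delta v-\theta\,v(1-v^2).
\end{equation}
The map $S_t$ preserves order and the interval $[-1,1]$, and $|S_tv-S_t\tilde v|\le e^{Ct/T}P_t|v-\tilde v|$.

\begin{theorem}\label{t:macro}
For fixed $p$ and $t_0$, uniformly in the initial configuration, in $y$ and in $t\le t_0T$,
\[
\|M_t(y)-S_tM_0(y)\|_p\le C\lambda^{-2/5}.
\]
\end{theorem}

\begin{proof}
Subtract the integral form of \eqref{rd} from \eqref{mild} with $\omega=0$. The supremum $E(t)$ over $y$ of the left-hand side obeys $E(t)\le2|\theta|\int_0^tE(s)\,ds+C\lambda^{-2/5}$. Apply Gronwall's inequality.
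\end{proof}

Since $p$ is arbitrary, a deviation of fixed size has probability at most $C\lambda^{-A}$.

\section{Invasion versus Coexistence}
\label{s:versus}

From now on we fix $\varepsilon>0$ and assume $|\Gamma|\ge\varepsilon\delta$, so that $c\le|\theta|T\le C$. This excludes only an arbitrarily thin wedge around $\Gamma=0$.

\subsection{Correlated coexistence}

\begin{theorem}\label{t:coex}
Let $\Gamma\ge\varepsilon\delta$ and start from a random initial state on $\Z^2$. Then, uniformly in $t\ge\lambda T$,
\begin{equation}\label{c11}
x\to\frac12,\qquad \rho\sim1-c_{1|1}\sim\frac{\pi}{2\ln(1/\delta)} .
\end{equation}
Moreover, for $|y|/\xi$ in any compact subset of $(0,\infty)$,
\begin{equation}\label{bessel}
\mean{\sigma_t(0)\sigma_t(y)}\sim\frac{2}{\ln(1/\delta)}\,K_0\Big(\frac{|y|}{\xi}\Big),\qquad
\xi=\frac{\ln^{3/2}(1/\delta)}{2\sqrt\Gamma},
\end{equation}
where $K_0$ is the modified Bessel function.
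\end{theorem}

\begin{proof}
The first two steps adapt the block construction of \cite{dn,ten}. Let $\ell=\lceil\sqrt T\rceil$ and $B_j=(j\ell,0)+[0,\ell)^2$ for $j\in\Z$. Fix $a\in[1/2,1)$ with $a>|2x_0-1|$. Call $B_j$ \emph{good} if the average of $\sigma$ over it lies in $[-a,a]$. This average differs from that of $M$ by $O(\lambda^{-5})$.

\emph{Step 1: good boxes spread.} Let $B_0$ be good at time 0. The function $u=(1+S_tM_0)/2$ solves
\[
\partial_tu=\Delta u+2\theta u(1-u)(1-2u).
\]
Let $\psi(y)=\cos(\pi y_1/2W)\cos(\pi y_2/2W)$ on $[-W,W]^2$ and $\psi=0$ outside. Take for $W$ a large fixed multiple of $\ell$, such that $\Delta\psi\ge-\theta\psi/10$ everywhere and $\psi\ge15/16$ on $B_{-1}\cup B_0\cup B_1$.

We have $u_T\ge e^{-2\theta T}P_Tu_0\ge c\psi$. For $u\le2/5$ the reaction term is at least $\theta u/5$. Hence $\min(ce^{\theta(t-T)/10},2/5)\,\psi$ is a subsolution for $t\ge T$. So there is a constant $t_0$ such that $u_t\ge3/8$ on the three boxes for $t\ge t_0T$. The same holds for $1-u_t$, and thus $|S_tM_0|\le1/4$ there.

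Now take any $t_1\in[t_0T,2t_0T]$. By Theorem~\ref{t:macro}, except with probability $C\lambda^{-A}$, the three boxes are good at time $t_1$ and $|M_{t_1}(0)|\le1/2$.

\emph{Step 2: good boxes persist.} Put $J=\lceil\lambda^2\rceil$. For $n\ge0$ we say that $(j,n)$ \emph{fails} in either of two cases:
\begin{itemize}
\item $B_j$ is good at time $nt_1$, but one of $B_{j-1},B_j,B_{j+1}$ is not good at time $(n+1)t_1$;
\item during this time step the influence tree of these boxes leaves the strip $|y_1-j\ell|\le J\ell$.
\end{itemize}
To bound the second case, sum $e^{\pm\zeta(y_1-j\ell)}$ over the lines of the tree, with $\zeta=\lambda^{3/2}/\sqrt T$. In the mean this sum grows at a rate of at most $C(\zeta^2+\delta)$. The maximal inequality gives the bound $CT\exp(C\lambda^3-\lambda^{7/2}/2)$. Thus, given the past, a failure has probability at most $\gamma=C\lambda^{-A}$.

Given the past, the failure of $(j,n)$ depends only on the rings in its strip. Failures in the same step with $|j-j'|>2J$ are therefore conditionally independent. We say that $(j,-1)$ fails if one of the three boxes is not good at time 0. These events have the same two properties. There are no failures for $n<-1$.

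The box $B_0$ is good at time $nt_1$ if there is a path $j_n=0,j_{n-1},\dots,j_{-1}$, with steps of size at most one, such that no $(j_l,l)$ with $l<n$ fails. For $l\ge0$ and $i+l$ even, call $(i,l)$ \emph{closed} if the rectangle
\[
[(i-1)J,(i+1)J]\times[n-(l+1)J,\ n-lJ)
\]
contains a failure. Any $m$ such sites at mutual sup-distance greater than 4 are all closed with probability at most $(3J^2\gamma)^m$. To see this, choose one failure in each rectangle and condition successively in time.

Under this hypothesis the contour bound for oriented percolation \cite[Sect.~4]{ten} gives an infinite open path from $(0,0)$, except with probability $C(3J^2\gamma)^c$, where $c$ and $C$ are absolute. Such a path contains a path without failures. Every $t\ge H$ is a multiple of some $t_1\in[t_0T,2t_0T]$. One more application of Step 1 yields
\begin{equation}\label{half}
\Pr[|M_t(0)|>1/2]\le C\lambda^{-A}\qquad\text{for all }t\ge H .
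\end{equation}

\emph{Step 3: the magnetization is small.} Use \eqref{mild} with $\omega=\theta$, started at a time $t'\ge H$. The square bracket is then $\theta M^3$. By \eqref{half}, $\|M^3\|_p\le\frac14\|M\|_p+C\lambda^{-1}$. Hence $m(t)=\|M_{t'+t}(0)\|_p$ satisfies
\[
m(t)\le e^{-\theta t}+\frac\theta4\int_0^te^{-\theta(t-s)}m(s)\,ds+C\lambda^{-2/5},\qquad t\le H .
\]
This gives $m(H)\le e^{-3\theta H/4}+C\lambda^{-2/5}$. Therefore $\|M_t(0)\|_p\le C\lambda^{-2/5}$ for all $t\ge2H$. Together with \eqref{pair}, this proves \eqref{c11}. It also gives $\mean w=\rho+O(\delta)\sim\pi/(2\lambda)$ for $t\ge3H$.

\emph{Step 4: the correlation function.} For $t\ge4H$, use \eqref{mild} with $\omega=\theta$ on $[t-H,t]$. By Step 3, all terms other than $N$ have $L^2$ norm $O(\lambda^{-4/5})$. So \eqref{cov} gives
\[
\mean{M_t(0)M_t(y)}=\frac{2\pi+o(1)}{\lambda}\int_0^He^{-2\theta s}p_{2s+2\tau}(y)\,ds+O(\lambda^{-6/5}).
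\]
By the local limit theorem and the bound $p_s(y)\le C/(s+|y|^2)$, the integral is asymptotic to
\[
\int_0^\infty\frac{e^{-2\theta s-|y|^2/2s}}{2\pi s}\,ds=\frac1\pi K_0\big(2\sqrt\theta\,|y|\big).
\]
Finally, within time $\tau$ the lines of $0$ and $y$ meet a mark or each other with probability $O(\delta\tau+\tau/|y|^2)=O(\lambda^{-7})$. Hence $\mean{\sigma_{t+\tau}(0)\sigma_{t+\tau}(y)}=\mean{M_t(0)M_t(y)}+O(\lambda^{-7})$, and \eqref{bessel} follows from \eqref{gamma}.
\end{proof}

\subsection{Complete invasion on finite lattices}

In the linear VM on a torus, species 1 wins with probability $x_0$. An arbitrarily weak nonlinearity changes this outcome.

\begin{theorem}\label{t:inv}
Fix $b>0$ and $x_0\in(1/2,1)$. Start from a random initial state on a torus with $\sqrt T\le L\le\lambda^b\sqrt T$. The following holds with probability tending to one.
\begin{itemize}
\item[(i)] If $\Gamma\le-\varepsilon\delta$, species 1 occupies every site by time $CT\ln\lambda$.
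\item[(ii)] If $\Gamma\ge\varepsilon\delta$, both species are present at time $\lambda^AT$, for any fixed $A$.
\end{itemize}
\end{theorem}

\begin{proof}
Part (ii) follows from Step 1 above and a union bound over the time steps, since a good box contains both species. For (i), as in \cite{asd}, the drift first makes the minority rare, and voter fluctuations then remove it. Put $u=(1-M)/2$ and fix $1-x_0<a_1<a_2<1/2$.

\emph{Step 1: species 0 remains a local minority.} Under \eqref{rd} the constant profile $u=a_1$ decreases, and after time $T$ it is at most $a_1-c$. By the properties of $S_t$ and Theorem~\ref{t:macro},
\[
u_{(n+1)T}\le a_1-c+CP_T(u_{nT}-a_1)^++X_n,\qquad\|X_n\|_p\le C\lambda^{-2/5}.
\]
Thus $z_n=\mean{(u_{nT}-a_1)^+}$ obeys $z_{n+1}\le Cz_n+\mean{(X_n-c)^+}$. The last term is at most $C\lambda^{-A}$, and $z_0\le C/\sqrt\tau$. For any fixed $C_1$, iterating $C_1\ln\lambda$ times costs only a fixed power of $\lambda$. At intermediate times the displayed inequality holds without the term $-c$. Therefore
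\[
\Pr[u_t(0)>a_2]\le C\lambda^{-A}\qquad\text{for }t\le C_1T\ln\lambda .
\]

\emph{Step 2: its frequency decays.} Let $\bar u(t)=1-x(t)=\mean{u_t(0)}$, so that $\bar u'=-\mean g/2$. We have $f(M)=4u(1-u)(1-2u)\ge cu-C\one\{u>a_2\}$. In \eqref{drift} the linear term has mean zero. The last statement of Lemma~\ref{l:local} then gives
\[
T\bar u'(t)\le-c\,\bar u(t-\tau)+C\lambda^{-A},\qquad\tau\le t\le C_1T\ln\lambda ,
\]
with $c$ independent of $C_1$. Also $|\bar u'|\le5\delta\bar u$, so $\bar u(t-\tau)\ge\bar u(t)/2$. For $C_1$ large enough, $\bar u\le C\lambda^{-2b-12}$ at time $C_1T\ln\lambda$. The number $n_0$ of minority sites at that time has mean at most $C\tau\lambda^{-2}$.

\emph{Step 3: extinction.} Suppose that we continue with the \emph{linear} VM for a time $\tau$. By the exponential maximal inequality, the descendants of a site travel a distance $L/3$ with probability at most $Ce^{-c\lambda^5}$. So (W3) applies on the torus, and the minority survives with probability at most $C\mean{n_0}\lambda/\tau\to0$.

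The linear and nonlinear rates differ at no more than five sites per minority site, and there by a factor $1+O(\delta)$. The linear VM conserves the mean number of minority sites. By Girsanov's formula, its path law has relative entropy at most $C\delta^2\tau\mean{n_0}\to0$ with respect to the nonlinear one. By Pinsker's inequality, the survival probability also tends to zero in the nonlinear model.
\end{proof}

\subsection{Perturbation analysis of the stationary states}

On the infinite lattice, Theorem~\ref{t:macro} alone cannot exclude coexistence for $\Gamma<0$. Eqn.~\eqref{rd} still has the stationary solution $v=0$, as well as periodic ones. We now show that the noise destroys all of them.

\begin{theorem}\label{t:order}
Let $\Gamma\le-\varepsilon\delta$. Uniformly over all homogeneous stationary states on $\Z^2$,
\[
\rho\,\ln(1/\delta)\to0,\qquad\min_{|y|\le b\sqrt T}\mean{\sigma(0)\sigma(y)}\to1\quad\text{for every fixed }b .
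\]
\end{theorem}

\begin{proof}
Take any sequence of such states with $\delta\to0$, and run the stationary process for $t\in\mathbb R$. We may pass to subsequences, and assume $\theta T\to-\vartheta<0$.

\emph{Step 1: the profile is almost frozen.} For a homogeneous random field $v$ define the energy density
\[
\mathcal E(v)=\Big\langle\frac18\sum_{e=e_1,e_2}\big(v(e)-v(0)\big)^2+\frac{|\theta|}{4}\big(1-v(0)^2\big)^2\Big\rangle .
\]
Along \eqref{rd} we have $d\mathcal E/dt=-\mean{(\partial_tv)^2}$. The integral form of \eqref{rd} and $|\nabla p_t|_1\le C/\sqrt t$ give
\[
|\nabla S_Tv|\le C/\sqrt T,\qquad\|\nabla(S_Tv-S_T\tilde v)\|_2\le C\|v-\tilde v\|_2/\sqrt T .
\]
Hence $|\mathcal E(S_Tv)-\mathcal E(S_T\tilde v)|\le C\|v-\tilde v\|_2/T$. Take $v=M_T$, which has the law of $M_0$, and $\tilde v=S_TM_0$. Theorem~\ref{t:macro} yields
\begin{equation}\label{diss}
\int_T^{2T}\mean{(\partial_tS_tM_0)^2}dt=\mathcal E(S_TM_0)-\mathcal E(S_{2T}M_0)\le C\lambda^{-2/5}/T .
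\end{equation}

For $nT\le s<(n+1)T$ put $v_s=S_{s-(n-1)T}M_{(n-1)T}$. On each such interval these fields are equicontinuous in $(y/\sqrt T,s/T)$. By Theorem~\ref{t:macro}, eqn.~\eqref{diss} and the Cauchy--Schwarz inequality,
\begin{equation}\label{frozen}
\|M_s-v_s\|_p\le C\lambda^{-2/5},\qquad\|v_s-v_0\|_2\le C(1+s/T)\lambda^{-1/5}.
\end{equation}
Along a subsequence, $v_0(\sqrt T\,\cdot)$ converges in law, locally uniformly, to a homogeneous field $V$ on $\mathbb R^2$ with $|V|\le1$. Testing \eqref{rd} against smooth functions and using \eqref{diss}, we find that almost surely
\begin{equation}\label{ac}
\tfrac14(\partial_1^2+\partial_2^2)V+\vartheta f(V)=0 .
\end{equation}

It suffices to show that $V\equiv1$ or $V\equiv-1$ almost surely. The first claim then follows from \eqref{pair}. The second follows because $\mean{\sigma_\tau(y)|\mathcal F_0}=M_0(y)+O(\delta\tau)$, so that $\sigma_\tau(y)$ has the sign of $M_0(y)$ with probability tending to one.

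\emph{Step 2: any other profile has an unstable mode.} A solution of \eqref{ac} is \emph{stable} if $\int[\frac14|\mathrm{grad}\,\chi|^2-\vartheta f'(V)\chi^2]\ge0$ for all smooth $\chi$ of compact support. A bounded stable solution in the plane is constant or a strictly monotone function of one linear coordinate \cite{bcn,gg,fsv}. As $V\equiv0$ is unstable, the stable solutions are $\pm1$ and the straight fronts between these values. Fronts have probability zero, since a single line cannot have a translation invariant law.

Suppose that $V\not\equiv\pm1$ with positive probability. Then the support of its law contains an unstable solution $V_*$, and $|V_*|<1$ by the strong maximum principle. We regard $V_*$ as a lattice function by scaling with $\sqrt T$.

Let $B$ be a square whose side is a large fixed multiple of $\sqrt T$. Let $\psi\ge0$ be the principal eigenfunction of $\Delta+|\theta|f'(V_*)$ in $B$, with $\psi=0$ outside and $|\psi|_1=1$. By the Rayleigh principle there is a constant $\mu>0$ such that
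\begin{equation}\label{mode}
\Delta\psi+|\theta|f'(V_*)\psi\ge2\mu\psi/T\qquad\text{on all of }\Z^2 .
\end{equation}
In particular $\Delta\psi\ge-C\psi/T$, so $\psi\le CP_T\psi\le C/T$. Then $\sum(\nabla\psi)^2\le C/T^2$, which gives $|\nabla\psi|_1\le C/\sqrt T$. Thus $\varphi_s=e^{-\mu s/T}P_\tau\psi$ is admissible on $[0,H]$, and $|P_\tau\psi-\psi|_1\le C\lambda^{-5}$.

Fix $\eta>0$ so small that $12\eta|\theta|T\le\mu$ and $\max_B|V_*|+3\eta\le1$. Define the events
\[
G=\Big\{\max_B|v_0-V_*|\le\eta\Big\},\qquad
U=\Big\{\int_0^H\big(\psi,\one\{|M_s-v_0|>\eta\}\big)\,ds\le T/\lambda\Big\}.
\]
By the choice of $V_*$, $\Pr[G]\ge p_*>0$ for small $\delta$.

We also have $\Pr[U]\to1$. Indeed, by \eqref{frozen} the integral of $(v_s-v_0)^2$ over $B\times[0,H]$, in macroscopic units, has mean $O(\lambda^{-2/5}\ln^6\lambda)$. By equicontinuity, $|v_s-v_0|\le\eta/2$ on this whole set with probability tending to one. In addition, $\Pr[|M_s(y)-v_s(y)|>\eta/2]\le C\lambda^{-A}$.

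\emph{Step 3: a bias hidden in the noise.} We use a perturbation that hardly changes the law of the process, an idea familiar from lower bounds on fluctuations \cite{chatterjee}. Let $\sigma'$ agree with $\sigma$ up to time 0. In $B\times[0,T]$ we multiply its rates for flips $-1\to+1$ by $1+\beta$, where $\beta=h\sqrt\lambda/T$ and $h$ is a constant chosen below. Since $w_k$ increases with $k$, the basic coupling gives $\sigma'\ge\sigma$, and so $D=M'-M\ge0$.

The extra flips can be generated by extra marks of rate $\beta\le\delta$. So the proofs of \eqref{pair}, \eqref{drift} and Lemma~\ref{l:weak} apply to $\sigma'$, with the additional term
\[
I=2\beta\int_0^T\sum_{y\in B}\varphi_s(y)\,w(y,\sigma_s')\,\one\{\sigma'_s(y)=-1\}\,ds
\]
in \eqref{weak}. By eqn.~\eqref{crude} of the Appendix, the mean flip rate is $O(1/\lambda)$. The relative entropy of the law of $\sigma'$ with respect to that of $\sigma$ is therefore at most $C\beta^2T^2/\lambda=Ch^2$. If $U'$ is the event $U$ for $\sigma'$, the entropy inequality gives
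\[
1-\Pr[U']\le\frac{Ch^2+\ln2}{-\ln(1-\Pr[U])}\to0 .
\]

\emph{Step 4: the unstable mode amplifies the bias.} Subtract the two versions of \eqref{weak}, and absorb the difference between $P_\tau\psi$ and $\psi$ in the remainders:
\begin{multline}\label{amp}
e^{-\mu H/T}(\psi,D_H)=\int_0^He^{-\mu s/T}\Big[\big(\Delta\psi-\tfrac\mu T\psi,D_s\big)+|\theta|\big(\psi,f(M_s')-f(M_s)\big)\Big]ds\\
+I+N'-N+R'-R .
\end{multline}
Where $M$ and $M'$ are both within $2\eta$ of $V_*$, we have $f(M')-f(M)\ge(f'(V_*)-12\eta)D$. By \eqref{mode}, such a site contributes a nonnegative amount to the square bracket. Any other site contributes at least $-C\psi(y)/T$. On $G\cap U\cap U'$ the integral is thus at least $-C/\lambda$.

In $I$ we replace each term by its conditional mean given $\mathcal F_{s-\tau}$. By eqn.~\eqref{avg} of the Appendix, the error in $L^2$ is $O(\beta\sqrt{\tau T})=o(\lambda^{-1/2})$. Up to $O(\delta)$, the conditional mean of $w\one\{\sigma'=-1\}$ is given by \eqref{pair}. Hence, on $G\cap U'$, we have $I\ge ch\lambda^{-1/2}$, up to an error $o(\lambda^{-1/2})$ in probability.

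By \eqref{cov} and \eqref{crude}, $\|N\|_2+\|N'\|_2\le C\lambda^{-1/2}$. For small $\delta$, the constants in these two bounds do not depend on $h$. Choose $h$ so large that $|N'-N|>ch\lambda^{-1/2}/2$ has probability less than $p_*/2$. The remainders are $O(\lambda^{-4/5})$ in $L^2$. So the right-hand side of \eqref{amp} exceeds $ch\lambda^{-1/2}/4$ with probability at least $p_*/2-o(1)$. But the left-hand side is at most $2e^{-\mu\ln^2\lambda}$, which is a contradiction.
\end{proof}

\section{Derivation of the Phase Diagram near the Voter Point}
\label{s:phase}

\subsection{Determining the phase boundary}

Let $\rho_{\max}$ be the supremum of $\rho$ over all homogeneous stationary states. By \eqref{pair}, $\lambda\rho_{\max}\le\pi/2+o(1)$. Limits of time averages of the law of the process are stationary, so Theorem~\ref{t:coex} shows that this bound is attained for $\Gamma>0$. With Theorem~\ref{t:order} we obtain, for every $\varepsilon>0$,
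\begin{equation}\label{jump}
\lim_{\delta\to0}\ \rho_{\max}\ln\frac1\delta=
\begin{cases}\pi/2&\text{if }\Gamma\ge\varepsilon\delta,\\[2pt] 0&\text{if }\Gamma\le-\varepsilon\delta.\end{cases}
\end{equation}
This distinguishes the two regimes without a chosen threshold. On finite lattices, Theorem~\ref{t:inv} gives the same division.

For the rates \eqref{alpha}, the four numbers $d_{ij}$ reduce to two:
\[
d_{11}=d_{13}=\frac{2\alpha_1-\alpha_2}{1-\alpha_1},\qquad d_{12}=d_{22}=\frac{\alpha_1+2\alpha_2-1}{1-\alpha_1}.
\]
The boundary between the regimes therefore has, at the voter point, the tangent
\begin{equation}\label{line}
(2\alpha_1-\alpha_2)+Q\,(\alpha_1+2\alpha_2-1)=0,\qquad Q=\frac{Q_{12}+Q_{22}}{Q_{11}+Q_{13}}\in(0,\infty).
\end{equation}
Coexistence lies on the positive side. When both brackets have the same sign, the outcome does not depend on the value of the lattice constant $Q$.

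The voter point is interior to the region of positive frequency dependence, $\alpha_1<\alpha_2<1/2$. So both regimes occur in that region, as was observed in \cite{sb}. The theorems also cover the $q$-voter rates $w_k=(k/4)^q$ for $q$ near 1. There all $d_{ij}$ are of order $\delta$ and have the sign of $1-q$.

\subsection{Comparison with the pair approximation}

Write $\alpha_1=1/5+b_1$ and $\alpha_2=2/5+b_2$, and put $b_3=-b_2$, $b_4=-b_1$. At the voter point the pair approximation conserves $x$ and relaxes to $c_{1|1}=1-\frac23(1-x)$. To first order in the $b_k$ it therefore gives $\dot x=F(x)$, with
\[
F(x)=(1-x)\,\Phi\big(\tfrac23x\big)-x\,\Phi\big(\tfrac23(1-x)\big),\qquad
\Phi(z)=\sum_{k=1}^4\binom4kz^k(1-z)^{4-k}b_k .
\]
Differentiation yields
\[
F'(0)=\tfrac8{81}(28b_1+b_2),\qquad F'(1/2)=-\tfrac2{27}(17b_1+4b_2).
\]
In this approximation, consensus and the symmetric state change their stability on two \emph{different} lines. They have the form \eqref{line}, with $6/11$ and $5/6$ in place of $Q$. The wedges between them correspond to the mean-field regions of bistability and of asymmetric coexistence in \cite{sb}.

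In the exact equation \eqref{rd} the reaction term is cubic, and both changes occur at $\Gamma=0$. Any such intermediate regime must therefore have opening angle zero at the voter point.

\section{Discussion and Conclusions}
\label{s:disc}

We have derived the macroscopic dynamics of weakly nonlinear voter models on the square lattice and used it to describe both sides of the transition. The factor $\ln^3(1/\delta)$ and the role of the sign of $\Gamma$ for coexistence were found at low density in \cite{cmp,cp}. Conditioning on a slightly earlier time, on which Lemma~\ref{l:local} rests, is also used there and in \cite{ltz}. What we add is the equation at all densities, the asymptotics \eqref{c11} and \eqref{bessel}, and the results for $\Gamma<0$.

\emph{The nature of correlated coexistence:} Near the voter point, the whole coexistence side is correlated. The value of $c_{1|1}$ is not fixed near $0.7$, nor does it tend to the pair approximation value $2/3$. It tends to 1, but only logarithmically, which is consistent with the nearly constant values in the simulations of \cite{sb}.

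\emph{Relation to field theory:} The transition is expected to belong to the generalized voter class \cite{dornic}, for which a Langevin equation was proposed in \cite{hammal}. Logarithmic corrections for the related branching and annihilating walks were obtained by renormalization group methods in \cite{ct}. Eqn.~\eqref{bessel} proves, for the approach to the voter point, the correlation length exponent $1/2$ together with its logarithmic correction, amplitude and scaling function.

\emph{What remains open:} Our results are asymptotic as $\delta\to0$ and concern continuous time. They do not locate the boundary far from the voter point, and we have not evaluated $Q$. For $\Gamma<0$ we prove extinction only on the tori of Theorem~\ref{t:inv}. On the infinite lattice, Theorem~\ref{t:order} shows that a mixed stationary state would need domains much larger than $\sqrt T$. We expect that no such state exists for small fixed $\delta$, but we have not proved this.

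\appendix
\section*{Appendix}

\subsection*{Proof of Lemma \ref{l:local}}

Let $2\le s\le t$. Two independent walks with arbitrary starting points spend a mean time of at most $C\ln(2t/s)$ together during $[s,2t]$. In the $t$ time units after a meeting they spend a mean time of at least $c\ln t$ together. Hence
\begin{equation}\label{meet}
\Pr[\text{the walks meet during }[s,t]]\le C\ln(2t/s)/\ln t .
\end{equation}

Follow the five lines of $y$ and its neighbors backward for a time $\tau$. If there are three clusters at time $\tau'$, drive them from then on by independent walks. By $|\nabla p_t|_1\le C/\sqrt t$, we can couple the endpoints of these walks with sites $Y_0,Y_1,Y_2$ of law $p_\tau(\cdot-y)$, which are independent of each other and of the lines up to time $\tau'$. We discard the following exceptional events.
\begin{center}
\begin{tabular}{ll}
event & probability\\ \hline
a line meets a mark & $O(\delta\tau)=O(\lambda^{-7})$\\
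at least four clusters at $\tau'$ & $O(\lambda^{-6})$\\
at least three clusters at $\tau'/2$, and a meeting in $[\tau',\tau]$ & $O(\lambda^{-4}\ln\lambda)$\\
the coupling fails & $O(\sqrt{\tau'/\tau})=O(\lambda^{-5})$\\
on a torus, a line travels a distance $L/3$ & $O(\tau/L^2)=O(\lambda^{-10})$
\end{tabular}
\end{center}
The second row is (W1). The third follows from (W1), the Markov property at $\tau'/2$ and \eqref{meet}. The last row allows us to use planar walks on the torus.

Let $s_0$ be the initial spin at the end of the central line. Let $s_\nu$ be those of the other clusters, with sizes $n_\nu$, and put
\[
g_{\rm lin}=\sum_\nu(w_{n_\nu}-n_\nu/4)(s_\nu-s_0).
\]
Its mean is $\sum_z\kappa(z)\sigma(y+z)$, where $\kappa$ has the stated properties.

Suppose that no exceptional event occurs. With one or two clusters, $g=g_{\rm lin}$. With three clusters of type $ij$, the rate is $w_iI_1+w_jI_2-d_{ij}I_1I_2$, where $I_\nu=(1-s_0s_\nu)/2$. This gives
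\[
g=g_{\rm lin}+\tfrac12d_{ij}\,(s_0-s_1-s_2+s_0s_1s_2),
\]
and in the last bracket we may put $s_\nu=\sigma(Y_\nu)$. With this substitution the bracket has mean $-M(y)+M(y)^3$, independently of the type at time $\tau'$. This proves \eqref{drift} with $|r|\le C\delta\lambda^{-4}\ln\lambda=C\ln\lambda/(\lambda T)$.

The difference between $g$ and its approximation is at most $C\delta$, and it vanishes outside the exceptional events. It also vanishes if $\sigma=+1$ at the ends of the lines, at the $Y_\nu$, and at the leaves of the influence tree. These sites are independent of $\sigma$. Branching adds on average at most $5(e^{16\delta\tau}-1)=O(\lambda^{-7})$ leaves. So the expected number of these sites, counted on the exceptional events, is $O(\lambda^{-4}\ln\lambda)$. In a homogeneous state each of them carries the spin $-1$ with probability $1-x$, which gives the bound on $\mean r$.

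For \eqref{pair} we apply the same argument to two lines. By (W1) they are distinct at time $\tau'$ with probability $\pi/\lambda+O(\lambda^{-2}\ln\lambda)$. The exceptional events now have probability $O(\lambda^{-2}\ln\lambda)$. Two independent endpoints carry the spins $-1$ and $+1$ with probability $(1-M(y)^2)/4$. \qed

\subsection*{Proof of Lemma \ref{l:weak}}

We need two estimates. First, a site cannot flip if its five lines have coalesced without meeting a mark. By (W1),
\begin{equation}\label{crude}
\mean{w(y,\sigma_s)\,|\,\mathcal F_{s-\sqrt\tau}}\le C/\lambda\qquad(s\ge\sqrt\tau).
\end{equation}
Second, let $Z_s$ be adapted, with a deterministic bound $|Z_s|\le z_s$. For any lag $l>0$,
\begin{equation}\label{avg}
\Big\|\int_l^t\big(Z_s-\mean{Z_s|\mathcal F_{s-l}}\big)ds\Big\|_p\le C\Big(l\int_0^tz_s^2\,ds\Big)^{1/2}.
\end{equation}
Indeed, for fixed $s'\in[0,l)$ the values of the integrand at the times $s'+nl$ are martingale differences. By Azuma's inequality their sum has norm at most $C(\sum_nz_{s'+nl}^2)^{1/2}$. Integrate over $s'$ and use the Cauchy--Schwarz inequality.

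We also note that
\[
\int_0^t\frac{ds}{\tau_s}\le C\ln^2\!\lambda,\qquad
\int_0^t\frac{ds}{\sqrt{\tau_s}}\le C\sqrt T\ln^2\!\lambda,\qquad
\int_0^t\frac{ds}{\tau_s^2}\le\frac C\tau .
\]

Dynkin's formula gives \eqref{weak} with a martingale term $N$ and with
\[
R=\int_0^t\big(\varphi_s,\ g(\cdot,\sigma_s)+\theta f(M_s)\big)\,ds .
\]
Spins jump by $\pm2$ and never simultaneously, which gives \eqref{cov}.

\emph{The noise.} The predictable quadratic variation of $N$ is $4\int_0^tZ_s\,ds$, where $Z_s=\sum_y\varphi_s(y)^2w(y,\sigma_s)\le C/\tau_s$. By \eqref{crude} and \eqref{avg} with $l=\sqrt\tau$, each of its $L^p$ norms is at most $C\lambda^{-1}\ln^2\lambda+C\tau^{-1/4}$. The jumps of $N$ are at most $C/\tau$. Burkholder's inequality gives $\|N\|_p\le C\lambda^{-1/2}\ln\lambda\le C\lambda^{-2/5}$.

\emph{The remainder.} The times $s\le\tau$ contribute $O(\delta\tau)=O(\lambda^{-7})$. For $s>\tau$ we replace $g$ by its conditional mean given $\mathcal F_{s-\tau}$. By \eqref{avg} the error in $L^p$ is at most $C\delta\sqrt{\tau H}=C\lambda^{-2}\ln\lambda$. We then insert \eqref{drift}, which leaves three terms.
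\begin{itemize}
\item Since $\sum\kappa=0$, summation by parts bounds the linear term by $C\delta\sqrt\tau\int_0^t|\nabla\varphi_s|_1ds\le C\lambda^{-2}\ln^2\lambda$.
\item The term $r$ contributes at most $CH\ln\lambda/(\lambda T)=C\lambda^{-1}\ln^3\lambda$.
\item The term $-\theta f(M_{s-\tau})$ cancels $\theta f(M_s)$ after a shift of time. The error is at most $C|\theta|\tau\big(1+\int_0^t|\partial_s\varphi_s|_1ds\big)\le C\lambda^{-9}$.
\end{itemize}
Altogether, $\|R\|_p\le C\lambda^{-1}\ln^3\lambda\le C\lambda^{-4/5}$. \qed

\end{document}
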